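# Translation invariant determinantal processes with projection kernels need not be rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point process is number rigid if its particles outside a bounded set determine how many lie inside. A determinantal process with a Hermitian kernel can be number rigid only if the kernel is a projection. We show that the converse is false for translation invariant kernels, on $\mathbb Z^d$ and on $\mathbb R^d$, in every dimension. We construct sets $A$ in frequency space such that the projection onto the functions with spectrum in $A$ defines a process that tolerates the insertion and the deletion of particles. These sets exist for every intensity, can be chosen radial, and are dense among all sets of finite measure.

The proof approximates the projection by L-ensembles and uses the exchange of particles and holes, two notions that also appear in the work of Borodin and Olshanski. The exchange pairs two extremal problems, which bound the conditional intensity from opposite sides. They show that an oscillation of amplitude $\eta$ in the symbol of the kernel costs only $O(\eta^4)$ in relative entropy, while it moves the symbol towards an indicator function at the rate $\eta^2$.

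Dropping translation invariance, we also find a projection kernel whose process is equivalent to fair coin tossing.

**Contents**

Introduction
1. Stationary processes and their Palm measures
2. L-ensembles and two extremal problems
3. The divergence outside a window
4. An oscillating perturbation of the symbol
5. Passage to a projection kernel
6. Tolerance and infinite excess
7. A projection process equivalent to coin tossing

## Introduction

**(a) Preface.** A determinantal process is a random point configuration whose correlation functions are the principal minors of a kernel $K$. If $K$ is an orthogonal projection of rank $n<\infty$, there are exactly $n$ particles. The particles outside a set then reveal the number inside it.

For projections of infinite rank this counting argument is lost, but its conclusion often survives. Following Ghosh and Peres [GP], a process is called *number rigid* if, for every bounded Borel set $B$, the number of particles in $B$ is almost surely a function of the configuration outside $B$. Ghosh and Krishnapur [GK] proved that a Hermitian determinantal process can be number rigid only if its kernel is a projection.

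**(b) The problem.** A translation invariant Hermitian correlation kernel on $\mathbb Z^d$ or $\mathbb R^d$ has the form

$$K_f(x,y)=\int f(\xi)\,e^{2\pi i(x-y)\cdot\xi}\,d\xi,\qquad 0\le f\le1. \tag{0.1}$$

We call $f$ the *symbol* and denote the process by $P_f$. The kernel is a projection exactly when $f$ is an indicator function $1_A$. The process then describes free fermions with Fermi sea $A$. Its number variance in a large cube is of smaller order than the volume.

For $d=1$, rigidity was proved by Ghosh [G] when $A$ is an interval, by Bufetov, Dabrowski and Qiu [BDQ] for finite unions of intervals, and by Lin, Qiu and Wang [LQW] for certain Cantor sets. These results and [GK] leave the following question.

**Problem 1.** Is $P_{1_A}$ number rigid for every set $A$ of finite measure?

The proofs just cited recover the number of particles from linear statistics. That method is known to fail for some sets [BDQ], [LR]. Its failure does not answer the question, because a negative answer must exclude every measurable way of recovering the number.

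**(c) Reduction to an entropy bound.** Let $Q^1$ and $Q^0$ be the laws of the configuration away from the origin, given that the origin is occupied or vacant, respectively. Let $J(f)$ be the sum of the two relative entropies of these laws. If $J(f)$ is finite, the laws are equivalent and rigidity fails. Since $J$ is lower semicontinuous, a negative answer to Problem 1 follows from a solution of

**Problem 2.** Find symbols $f_n$ that converge to an indicator function while $J(f_n)$ stays bounded.

**(d) L-ensembles, particles and holes.** Related tools appear in the work of Borodin and Olshanski on the infinite-dimensional unitary group [BO, §5]. There a process with a projection kernel is studied by exchanging particles and holes on part of the lattice. It becomes an *L-ensemble*, whose probabilities are principal minors of an operator $L$. In [BO, Remark 5.4] a projection process is also obtained as a limit of L-ensembles.

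We choose the $f_n$ so that their processes are L-ensembles in every bounded region, and we let the sampled configuration divide the space into particles and holes. The likelihood ratio of $Q^1$ and $Q^0$ is a ratio of minors. It is bounded above by testing $L$ on functions carried by the particles. It is bounded below by testing $L^{-1}$, the operator of the exchanged process, on functions carried by the holes. Both tests can be made local, so the bounds hold whatever happens far away.

**(e) Squares and fourth powers.** Replace $f$ by

$$f+\eta f(1-f)\,r,$$

where $r=\pm1$ oscillates very rapidly. The exchange $f\mapsto1-f$ preserves the form of this step. In both tests the term linear in $\eta$ averages out, so the logarithm of the likelihood ratio changes by $O(\eta^2)$. Likelihood ratios form a martingale, and therefore $J$ increases by only $O(\eta^4)$.

Now repeat the step with amplitudes $\eta_n$. The symbols form a martingale in $\xi$, which is driven to the values $0$ and $1$ when $\sum\eta_n^2=\infty$. This is compatible with $\sum\eta_n^4<\infty$.

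**(f) The main result.** *Let $d\ge1$. On both $\mathbb Z^d$ and $\mathbb R^d$ there are sets $A$ with $J(1_A)<\infty$. For such a set, the process $P_{1_A}$ is not number rigid. Given the exterior of a bounded set of positive measure, every number of particles that fits in the set has positive conditional probability, almost surely.*

The set $A$ can have any admissible measure and can be radial, so that on $\mathbb R^d$ the process is invariant under all Euclidean motions. It can also be arbitrarily close in measure to any given set of finite measure. The precise statements are Theorems 5.1 and 5.2 and Corollary 6.1.

Our sets are very irregular, and in $\mathbb R^d$ they are unbounded. We do not decide whether the process of a ball in dimension $d\ge2$ is rigid.

**(g) Connection with previous work.** We know of no earlier translation invariant projection process on $\mathbb Z^d$ or $\mathbb R^d$ that has been shown not to be rigid. The closest examples live in other geometries. Holroyd and Soo [HS] proved insertion and deletion tolerance for the Bergman process in the disc, and Bufetov and Qiu [BQ] proved the equivalence of Palm measures for weighted Bergman kernels. Heicklen and Lyons [HL] studied the corresponding question for spanning forests on trees. In Euclidean space, non-determinantal processes with small fluctuations and no rigidity were found by Peres and Sly [PS] and by Dereudre and Vasseur [DV].

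Lyons and Steif [LS] characterized *uniform* tolerance on $\mathbb Z^d$ by the integrability of $1/f$ and $1/(1-f)$. This condition fails for every indicator function.

The extremal problems of §2 are not new in substance. They appear in the work of Shirai and Takahashi [ST2] and Yoo [Y] on the lattice, and are closely related to the work of Georgii and Yoo [GY] in the continuum. We prove the version we need. Building singular objects from martingales with small increments is a classical device, familiar from Riesz products and from [Ka]. The new ingredient is the fourth-order estimate of Proposition 4.1 and its use to reach a projection.

**(h) Organization of the paper.** Section 1 defines $J$ and proves its semicontinuity. Section 2 gives the two-sided bounds for the likelihood ratio, and Section 3 converts them into a bound for $J$. Section 4 contains the fourth-order estimate. The sets $A$ are constructed in Section 5, and the consequences are drawn in Section 6. Section 7 treats a non-stationary example related to a question of Olshanski.

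## 1. Stationary processes and their Palm measures

**(a) Notation.** The space $\mathfrak X$ is $\mathbb Z^d$ with counting measure or $\mathbb R^d$ with Lebesgue measure. The frequency space $\Xi$ is $[-\frac12,\frac12)^d$ or $\mathbb R^d$, respectively, with Lebesgue measure $|\cdot|$. We write $\hat h(\xi)=\int h(x)e^{-2\pi ix\cdot\xi}dx$.

A *symbol* is a measurable function $f:\Xi\to[0,1]$ whose *intensity* $\rho=\int f$ satisfies $0<\rho<|\Xi|$. The kernel $K=K_f$ is continuous and defines a positive contraction that is locally of trace class. By the Macchi–Soshnikov theorem [So], there is a unique process $P_f$ with correlation functions $\det K[X]$. Here $K[X]=[K(x,y)]_{x,y\in X}$.

A *window* is a set $W=\{x\in\mathfrak X:\max_i|x_i|<R\}$ with $R\ge1$. Let $dX$ be the measure on finite subsets of $W$ that equals $dx_1\cdots dx_n/n!$ on $n$-point subsets. The restriction of $P_f$ to $W$ has the density

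$$j_W(X)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{W^k}\det K[X,y_1,\dots,y_k]\,dy, \tag{1.1}$$

see [DVJ]. By Hadamard's inequality, a minor of $K$ of order $n$ lies between $0$ and $\rho^n$. Hence $j_W(X)\le e^{\rho|W|}\rho^{|X|}$.

**(b) Two conditional laws.** Let $Q^1$ be the reduced Palm measure of $P_f$ at the origin. On the lattice this is the law of $X\setminus\{0\}$ given $0\in X$. Let $Q^0$ be the law of $X$ given $0\notin X$. In the continuum, $Q^0=P_f$.

The restrictions of these laws to a window have the densities

$$q^1_W(X)=\frac{j_W(X\cup\{0\})}{\rho},\qquad q^0_W(X)=\frac{j_W(X)}{\rho_0},\qquad X\subset W\setminus\{0\}. \tag{1.2}$$

Here $\rho_0=1-\rho$ on the lattice and $\rho_0=1$ in the continuum. In §§1–4 all configurations avoid the origin.

**(c) The divergence.** For probability measures $\mu,\nu$ put $J(\mu,\nu)=D(\mu\|\nu)+D(\nu\|\mu)$, where $D$ is relative entropy. If this number is finite, then $\mu$ and $\nu$ are equivalent. Set

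$$J(f)=J(Q^0,Q^1),\qquad J_W(f)=\int(q_W^1-q_W^0)\log\frac{q^1_W}{q^0_W}\,dX .$$

Relative entropy increases to its full value along a generating filtration. Thus $J(f)=\sup_WJ_W(f)$.

**Lemma 1.1.** *Let $f_n$ and $f$ be symbols such that $K_{f_n}\to K_f$ pointwise. For every window, the densities (1.2) converge pointwise and are bounded by $b^{1+|X|}$, with $b$ independent of $n$. Moreover,*

$$J(f)\le\liminf J(f_n).$$

*Proof.* The intensities $K_{f_n}(0,0)$ converge, so Hadamard's bound is uniform in $n$. Dominated convergence in (1.1) gives the first assertion.

Extend the function $(s-t)\log(s/t)$ by $0$ at the origin and by $+\infty$ on the rest of the boundary of the quadrant. It is then nonnegative and lower semicontinuous. Fatou's lemma gives $J_W(f)\le\liminf J_W(f_n)\le\liminf J(f_n)$. Now take the supremum over $W$. ∎

## 2. L-ensembles and two extremal problems

**(a) Regular symbols.** Put $\omega(\xi)=1$ on the lattice and $\omega(\xi)=(1+|\xi|^2)^{-d}$ in the continuum.

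**Definition 2.1.** A symbol $f$ is *regular* if, for some constant $M$, the function $\ell=f/(1-f)$ satisfies

$$M^{-1}\omega\le\ell\le M\omega. \tag{2.1}$$

Throughout this section $f$ is regular. The letter $C$ denotes constants that depend only on $d$ and $M$.

The operator $L=K(1-K)^{-1}$ is the Fourier multiplier by $\ell$. Let $\mathcal H$ be the Hilbert space of functions with finite norm

$$\|h\|_{\mathcal H}^2=\int|\hat h|^2/\ell .$$

By (2.1), $\mathcal H$ is $\ell^2(\mathbb Z^d)$ or the Sobolev space $H^d(\mathbb R^d)$, with an equivalent norm. Its elements are continuous, and $h(y)=\langle L_y,h\rangle_{\mathcal H}$, where $\hat L_y(\xi)=\ell(\xi)e^{-2\pi iy\cdot\xi}$.

Fix a smooth function $\chi$ that is supported in the open unit ball and equals $1$ near the origin. We shall use the standard fact that

$$\chi(\cdot/R)\,h\to h\ \text{ in }\mathcal H\ \text{ as }R\to\infty,\qquad h\in\mathcal H. \tag{2.2}$$

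**(b) The L-ensemble in a window.** Let $K_W$ be the compression of $K$ to $L^2(W)$. Since $\|K_W\|<1$, the operator $L_W=K_W(1-K_W)^{-1}$ is defined. Its kernel is continuous, because $L_W=K_W+K_W(1-K_W)^{-1}K_W$. The restriction of $P_f$ to $W$ is an L-ensemble:

$$j_W(X)=\det(1-K_W)\,\det L_W[X], \tag{2.3}$$

see [BO, §5(e)] for discrete spaces and [DVJ], [GY] in general.

For a finitely supported function $c$ on $W$, write

$$L_W(c)=\sum_{x,y}\overline{c_x}\,L_W(x,y)\,c_y,\qquad \hat c(\xi)=\sum_yc_ye^{-2\pi iy\cdot\xi}.$$

**Proposition 2.2.** *Let $c$ be as above, and let $h\in\mathcal H$ vanish outside $W$. Then*

$$L_W(c)\le\int\ell\,|\hat c|^2,\qquad \Big|\sum_y\overline{c_y}\,h(y)\Big|^2\le\|h\|_{\mathcal H}^2\,L_W(c). \tag{2.4}$$

*Proof.* It is enough to prove the corresponding inequalities for $u\in L^2(W)$ in place of $c$. Indeed, the kernels and $h$ are continuous, so we may then let $u$ approach a combination of point masses.

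For a positive invertible operator $T$,

$$\langle u,T^{-1}u\rangle=\sup_a\big(2\operatorname{Re}\langle a,u\rangle-\langle a,Ta\rangle\big). \tag{2.5}$$

Take $T=1-K$ and restrict $a$ to $L^2(W)$. This gives $\langle u,(1-K_W)^{-1}u\rangle\le\langle u,(1-K)^{-1}u\rangle$. Subtracting $\|u\|_2^2$, we obtain $\langle u,L_Wu\rangle\le\langle u,Lu\rangle$, which is the first inequality.

For the second, put $a=u+h\in L^2(W)$. Since $1/f=1+1/\ell$, Plancherel's theorem gives

$$2\operatorname{Re}\langle a,h\rangle\le\langle a,K_Wa\rangle+\|h\|_2^2+\|h\|_{\mathcal H}^2 .$$

The left side equals $\|a\|_2^2+\|h\|_2^2-\|u\|_2^2$. Therefore

$$\langle a,(1-K_W)a\rangle\le\|u\|_2^2+\|h\|^2_{\mathcal H}.$$

By (2.5) with $T=1-K_W$,

$$2\operatorname{Re}\langle a,u\rangle\le\langle a,(1-K_W)a\rangle+\|u\|_2^2+\langle u,L_Wu\rangle .$$

The last two inequalities yield $2\operatorname{Re}\langle h,u\rangle\le\|h\|_{\mathcal H}^2+\langle u,L_Wu\rangle$. Replacing $u$ by its complex multiples and optimizing finishes the proof. ∎

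*Comment.* On the lattice, exchanging particles and holes replaces $K$ by $1-K$ and $L_W$ by $L_W^{-1}$. The second inequality in (2.4) is then the first one for the process of holes. The proof above remains valid in the continuum, where no process of holes exists.

Taking for $h$ a bump function at one point of $X$, we see that every matrix $L_W[X]$ with distinct points is strictly positive definite. So the densities (1.2) are positive, and

$$\frac{q_W^1(X)}{q_W^0(X)}=\frac{\rho_0}{\rho}\,\lambda_W(X),\qquad \lambda_W(X):=\frac{\det L_W[X\cup\{0\}]}{\det L_W[X]}=\min_cL_W(c). \tag{2.6}$$

The minimum is over functions $c$ supported on $X\cup\{0\}$ with $c_0=1$. The last equality is the usual formula for a Schur complement. For a locally finite configuration $X\subset\mathfrak X\setminus\{0\}$ we put $\lambda_W(X)=\lambda_W(X\cap W)$.

**(c) Testing on particles and on holes.** Define

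$$\lambda_W^+(X)=\min\Big\{\int\ell\,|\hat c|^2:\ c_0=1,\ \operatorname{supp}c\subset(X\cap W)\cup\{0\}\Big\},$$

$$\frac1{\lambda_W^-(X)}=\min\Big\{\|h\|_{\mathcal H}^2:\ h(0)=1,\ h=0\text{ on }X\text{ and outside }W\Big\}.$$

Both quantities depend only on $X\cap W$. They are measurable, being Schur complements for the reproducing kernels of $\mathcal H$ and of its subspace of functions vanishing outside $W$. As $W$ grows, $\lambda_W^+$ decreases and $\lambda_W^-$ increases. Put

$$\tau_W=\log\frac{\lambda_W^+}{\lambda_W^-},\qquad \Lambda(X)=1+\sum_{x\in X}\log_+\frac1{|x|}.$$

**Proposition 2.3.** *For every locally finite $X\subset\mathfrak X\setminus\{0\}$:*

(i) *$\lambda_W^-(X)\le\lambda_{W'}(X)\le\lambda_W^+(X)$ for all windows $W'\supset W$;*

(ii) *$|\log\lambda_W^\pm(X)|\le C\Lambda(X)$;*

(iii) *$\tau_W(X)$ decreases to $0$ as $W$ increases to $\mathfrak X$.*

*Proof.* (i) Apply Proposition 2.2 in $W'$. The first inequality in (2.4), together with (2.6), gives the upper bound. If $c$ is admissible for $\lambda_{W'}$ and $h$ is admissible for $\lambda^-_W$, then $\sum\overline{c_y}h(y)=1$. The second inequality in (2.4) now gives the lower bound.

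(ii) The choice $c=\delta_0$ shows that $\lambda_W^+\le\int\ell\le C$. Let $t=\min(1,\operatorname{dist}(0,X))$. The function $h=\chi(\cdot/t)$ is admissible and satisfies $\|h\|^2_{\mathcal H}\le Ct^{-d}$. Hence $\lambda_W^-\ge C^{-1}t^d$. It remains to note that $\log(1/t)\le\Lambda(X)$.

(iii) The number $\lambda_W^+$ is the squared distance in $\mathcal H$ from $L_0$ to the span of the vectors $L_y$, $y\in X\cap W$. It decreases to $\|v\|_{\mathcal H}^2$, where $v$ is the component of $L_0$ orthogonal to all $L_y$, $y\in X$. By (ii), $v\ne0$.

The function $h=v/\|v\|^2_{\mathcal H}$ vanishes on $X$, equals $1$ at the origin, and has squared norm $\|v\|_{\mathcal H}^{-2}$. Each cutoff $\chi(\cdot/R)h$ is admissible for all large windows. By (2.2), $\lim\lambda_W^-\ge\|v\|^2_{\mathcal H}$. The reverse inequality follows from (i). ∎

## 3. The divergence outside a window

The function $\log_+(1/|x|)$ is square integrable on $W\setminus\{0\}$. Consequently,

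$$\int b^{|X|}\Lambda(X)^2\,dX<\infty\qquad\text{for every }b>0. \tag{3.1}$$

This will provide all the majorants we need.

**Proposition 3.1.** *For a regular symbol $f$ and any window $W$,*

$$J(f)\le J_W(f)+\frac18\int\tau_W^2\,(q_W^0+q_W^1)\,dX<\infty. \tag{3.2}$$

*Proof.* The right side is finite by (2.6), Proposition 2.3 and (3.1).

Let $W'\supset W$, and fix the configuration $Y=X\cap W$. Denote by $\mu^0$ and $\mu^1$ the conditional laws of $X\cap(W'\setminus W)$ under $Q^0$ and $Q^1$. By (2.6),

$$\frac{d\mu^1}{d\mu^0}=e^\theta,\qquad \theta=\log\lambda_{W'}-\log\lambda_W .$$

By Proposition 2.3(i), the values of $\theta$ lie in an interval of length $\tau=\tau_W(Y)$.

Put $\psi(s)=\log\int e^{s\theta}d\mu^0$. Then $\psi(0)=\psi(1)=0$. The number $\psi''(s)$ is the variance of $\theta$ under a probability measure, so it is at most $\tau^2/4$. Hence

$$D(\mu^0\|\mu^1)=-\psi'(0)=\int_0^1(1-s)\psi''(s)\,ds\le\frac{\tau^2}8,$$

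$$D(\mu^1\|\mu^0)=\psi'(1)=\int_0^1s\,\psi''(s)\,ds\le\frac{\tau^2}8 .$$

By the chain rule for relative entropy, $J_{W'}(f)-J_W(f)$ is the $Q^0$-average of the first quantity plus the $Q^1$-average of the second. Taking the supremum over $W'$ proves (3.2). ∎

## 4. An oscillating perturbation of the symbol

We call a sequence of measurable functions $r_m:\Xi\to\{\pm1\}$ *weakly null* if $\int g\,r_m\to0$ for every $g\in L^1(\Xi)$.

**Proposition 4.1.** *Let $f$ be regular, let $0<\eta\le\frac12$, and let $(r_m)$ be weakly null. Then the symbols*

$$f^{(m)}=f+\eta f(1-f)\,r_m$$

*are regular, and*

$$\limsup_{m\to\infty}J(f^{(m)})\le J(f)+\gamma^2,\qquad\gamma=-\log(1-\eta^2). \tag{4.1}$$

*In particular, $J(f^{(m)})\le J(f)+2\eta^4$ for all large $m$.*

*Comment.* The error term does not involve the constant $M$ of (2.1). This is what will allow us to approach an indicator function, where $M$ tends to infinity.

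*Proof.* We mark the objects attached to $f^{(m)}$ by the superscript $(m)$.

*Step 1: the new multiplier.* We have

$$f^{(m)}=f\big(1+\eta(1-f)r_m\big),\qquad 1-f^{(m)}=(1-f)(1-\eta fr_m).$$

Using $r_m^2=1$, we find

$$\frac{\ell^{(m)}}{\ell}=1+\frac{\eta^2f+\eta r_m}{1-\eta^2f^2},\qquad \frac{\ell}{\ell^{(m)}}=1+\frac{\eta^2(1-f)-\eta r_m}{1-\eta^2(1-f)^2}. \tag{4.2}$$

Both ratios are at most $(1-\eta)^{-1}\le2$. Thus $f^{(m)}$ satisfies (2.1) with the constant $2M$.

Each ratio in (4.2) is the sum of two terms independent of $m$ except for a factor $r_m$ in the second. The first term is at most $(1-\eta^2)^{-1}=e^\gamma$, and the coefficient of $r_m$ is bounded. Hence, for every nonnegative $g\in L^1(\Xi)$,

$$\limsup_m\int g\,\frac{\ell^{(m)}}\ell\le e^\gamma\int g,\qquad\limsup_m\int g\,\frac\ell{\ell^{(m)}}\le e^\gamma\int g. \tag{4.3}$$

*Step 2: the two tests.* Fix $W$ and $X$. Let $c$ and $h$ be the minimizers that define $\lambda_W^+(X)$ and $\lambda_W^-(X)$ for $f$. They are admissible for $f^{(m)}$ as well. Apply the first inequality in (4.3) to $g=\ell|\hat c|^2$, and the second to $g=|\hat h|^2/\ell$. We obtain

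$$\limsup_m\lambda_W^{+(m)}\le e^\gamma\lambda_W^+,\qquad\liminf_m\lambda_W^{-(m)}\ge e^{-\gamma}\lambda_W^- .$$

Therefore

$$\limsup_m\tau_W^{(m)}(X)\le\tau_W(X)+2\gamma. \tag{4.4}$$

*Step 3: the limit in a fixed window.* Since $(r_m)$ is weakly null, $K_{f^{(m)}}\to K_f$ pointwise. By Lemma 1.1, the densities (1.2) of $f^{(m)}$ converge pointwise to those of $f$, which are positive.

Write (3.2) for $f^{(m)}$. By Lemma 1.1 and Proposition 2.3, both integrands on the right are bounded by $b^{1+|X|}\Lambda(X)^2$, with $b$ independent of $m$. This majorant is integrable by (3.1).

Dominated convergence gives $J_W(f^{(m)})\to J_W(f)\le J(f)$. For the second term we use (4.4) and the reverse Fatou lemma. The result is

$$\limsup_mJ(f^{(m)})\le J(f)+\frac18\int(\tau_W+2\gamma)^2\,d(Q^0+Q^1). \tag{4.5}$$

*Step 4: growing the window.* The integral in (4.5) is finite, and it refers only to the unperturbed symbol $f$. By Proposition 2.3(iii), as $W$ increases to $\mathfrak X$ the last term tends to $\frac18\cdot4\gamma^2\cdot2=\gamma^2$. This proves (4.1).

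Finally, $\gamma\le\eta^2/(1-\eta^2)\le\frac43\eta^2$, so that $\gamma^2<2\eta^4$. ∎

## 5. Passage to a projection kernel

We call a function on $\Xi$ *radial* if it depends only on $|\xi|$.

**Theorem 5.1.** *Let $f$ be a regular symbol that takes at most countably many values, and let $\delta>0$. There is a measurable set $A\subset\Xi$ such that*

$$J(1_A)\le J(f)+\delta<\infty$$

*and $|A\cap S|=\int_Sf$ for every level set $S$ of $f$. If $f$ is radial, then $1_A$ is radial.*

*Proof.* We first choose the signs. Discard the level sets of measure zero. Each remaining level set $S$ has finite measure, because $f$ is positive and integrable. For $\xi\in S$ put

$$t(\xi)=\frac{|\{\zeta\in S:|\zeta|\le|\xi|\}|}{|S|},\qquad r_m(\xi)=(-1)^{\lfloor2^mt(\xi)\rfloor},\quad m\ge1 .$$

Spheres have measure zero, so $t$ is uniformly distributed on $[0,1]$ under normalized Lebesgue measure on $S$. The $r_m$ are therefore independent symmetric signs on $S$.

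By Bessel's inequality, $\int g\,r_m\to0$ for every bounded $g$ supported on finitely many level sets. Such functions are dense in $L^1(\Xi)$, so $(r_m)$ is weakly null.

Choose an integer $n_0\ge4$ with $2/n_0<\delta$, and put $\eta_n=(n+n_0)^{-1/2}$ for $n\ge1$. Starting from $f_0=f$, define

$$f_n=f_{n-1}+\eta_nf_{n-1}(1-f_{n-1})\,r_{m_n}.$$

By Proposition 4.1 we can choose $m_1<m_2<\cdots$ successively so that $J(f_n)\le J(f_{n-1})+2\eta_n^4$. Each $f_n$ is regular, and

$$J(f_n)\le J(f)+2\sum_{k\ge1}(k+n_0)^{-2}\le J(f)+\delta. \tag{5.1}$$

On each level set $S$, the function $f_{n-1}$ depends only on $r_{m_1},\dots,r_{m_{n-1}}$. Thus $(f_n)$ is a martingale on $S$ with values in $[0,1]$. It converges almost everywhere to a function $f_\infty$ with $\int_Sf_\infty=\int_Sf$. Orthogonality of the increments gives

$$\sum_n\eta_n^2\int_Sf_{n-1}^2(1-f_{n-1})^2\le|S| .$$

The integrals converge to $\int_Sf_\infty^2(1-f_\infty)^2$, whereas $\sum\eta_n^2=\infty$. Hence this limit is zero, and $f_\infty=1_A$ almost everywhere for some set $A$.

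Summing over the level sets, we get $\int f_n=\int f=|A|$ for all $n$. By Scheffé's lemma, $f_n\to1_A$ in $L^1(\Xi)$. So the kernels converge, and Lemma 1.1 together with (5.1) gives $J(1_A)\le J(f)+\delta$. This bound is finite by Proposition 3.1.

Finally, each $f_n$ is a function of $f(\xi)$ and $|\xi|$, which proves the last assertion. ∎

**Theorem 5.2.** *Let $\mathfrak X=\mathbb Z^d$ or $\mathbb R^d$, with $d\ge1$, and let $\delta>0$.*

(i) *For every $\rho\in(0,|\Xi|)$ there is a radial set $A$ with $|A|=\rho$ and $J(1_A)<\infty$. On the lattice one can achieve $J(1_A)\le\delta$.*

(ii) *For every $A_0\subset\Xi$ of finite measure there is a set $A$ with $|A\triangle A_0|<\delta$ and $J(1_A)<\infty$.*

*Proof.* Put $\omega_0=1$ on the lattice and $\omega_0(\xi)=(1+\lfloor|\xi|\rfloor^2)^{-d}$ in the continuum. This function is radial, takes countably many values, and is comparable to $\omega$.

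(i) The symbol $f=s\omega_0/(1+s\omega_0)$ is regular. As $s$ runs over $(0,\infty)$, its intensity runs continuously over $(0,|\Xi|)$. Apply Theorem 5.1. On the lattice $f$ is constant, so the sites are independent and $J(f)=0$.

(ii) We may assume that $A_0$ is bounded. For $0<s<1$, define $f$ by setting $\ell=s^{-1}$ on $A_0$ and $\ell=s\omega_0$ elsewhere. This symbol is regular, and $A_0$ is one of its level sets. The set given by Theorem 5.1 satisfies

$$|A\triangle A_0|=\int_{A_0}(1-f)+\int_{\Xi\setminus A_0}f\le s|A_0|+s\int\omega_0 .$$

Now take $s$ small. ∎

**Remark 5.3.** On the lattice, let $p(X)$ be the conditional probability that the origin is occupied, given all other sites. Bayes' formula and Pinsker's inequality give

$$\mathbb E\,|p(X)-\rho|\le\rho(1-\rho)\sqrt{J(1_A)} .$$

Thus, for suitable projection processes, the entire exterior configuration carries arbitrarily little information about a given site.

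## 6. Tolerance and infinite excess

In this section $A$ is any set with $J(1_A)<\infty$, and $P=P_{1_A}$.

**Corollary 6.1.** *Let $B\subset\mathfrak X$ be a bounded Borel set of positive measure, and let $n\ge0$ be an integer, with $n\le|B|$ on the lattice. Then*

$$P\big(|X\cap B|=n\ \big|\ X\setminus B\big)>0\qquad\text{almost surely.}$$

*In particular, $P$ is not number rigid, and Problem 1 has a negative answer.*

*Proof.* The measures $Q^0$ and $Q^1$ are equivalent. On the lattice this means that changing the state of the origin preserves the $P$-null sets. By translation invariance the same holds for every change on a finite set, and the assertion follows.

In the continuum $Q^0=P$. So the reduced Palm measure $Q_x^1$ at each point $x$, which is a translate of $Q^1$, is equivalent to $P$. Campbell's formula reads

$$\mathbb E\sum_{x\in X}F(x,X\setminus\{x\})=\rho\int\!\!\int F(x,X)\,Q^1_x(dX)\,dx. \tag{6.1}$$

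For an event $\mathcal E$ determined by $X\setminus B$, it gives

$$(k+1)\,P\big(\mathcal E,\ |X\cap B|=k+1\big)=\rho\int_BQ_x^1\big(\mathcal E,\ |X\cap B|=k\big)\,dx .$$

Hence the probabilities $P(\mathcal E,\,|X\cap B|=k)$, $k\ge0$, are either all zero or all positive. Let $\mathcal E$ be the event on which the conditional probability in the statement vanishes. The probability with $k=n$ is zero, so $P(\mathcal E)=0$. ∎

Formula (6.1) also gives insertion and deletion tolerance in the sense of [HS]. A null event stays null after a uniform point of $B$ is added, or after a particle is removed.

Next we use the completeness theorem of Lyons [L] and of Bufetov, Qiu and Shamov [BQS]. It states that if a determinantal process is defined by the reproducing kernel of a closed subspace of $L^2$, then almost surely no nonzero function of that subspace vanishes on the configuration.

**Corollary 6.2.** *For $P$-almost every $X$, the system $\{e^{2\pi ix\cdot\xi}\}_{x\in X}$ is complete in $L^2(A)$ and remains complete after any finite number of its elements are removed.*

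*Proof.* Let $\mathcal E_k$ be the event that the system becomes incomplete after the removal of some $k$ elements. The completeness theorem says that $P(\mathcal E_0)=0$. If $X\in\mathcal E_{k+1}$, then $X\setminus\{x\}\in\mathcal E_k$ for some $x\in X$. By deletion tolerance, $P(\mathcal E_k)=0$ implies $P(\mathcal E_{k+1})=0$. ∎

For the sine process, in contrast, Bufetov [Bu] proved that the excess of this system is exactly one.

## 7. A projection process equivalent to coin tossing

Olshanski [O] asked how the equivalence of two determinantal measures can be read from their kernels. One might expect that the kernels must differ by a compact operator, after conjugation by a diagonal unitary. The next result rules out every criterion of this kind.

Let $\beta$ be the law of fair coin tossing on a countably infinite set $E$. It is the determinantal measure with kernel $\frac12I$.

**Theorem 7.1.** *For every $\delta>0$ there is an orthogonal projection $K$ in $\ell^2(E)$ whose determinantal measure $P$ satisfies $J(P,\beta)\le\delta$. In particular, $P$ and $\beta$ are equivalent, although $2K-I$ is unitary.*

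*Proof.* Write $K=\frac12(1+U)$. Encode a configuration by the diagonal matrix $\Sigma$ with entries $+1$ at particles and $-1$ at holes. Apply the complementation principle [BO, §5(c)], due to Kerov, to the set of holes in a finite set $W$. It shows that the density of $P$ with respect to $\beta$ on $W$ is $\det(1+\Sigma_WU_W)$.

We construct finite sets $W_0\subset W_1\subset\cdots$ and Hermitian matrices $U_n$ on $W_n$ with $\|U_n\|<1$. Start with a single point and $U_0=0$.

Given $U_n$, attach to each $x\in W_n$ a block $B_x$ of $N$ new points. These blocks and $W_n$ make up $W_{n+1}$. Define an isometry by $V\delta_x=N^{-1/2}1_{B_x}$, and put

$$T=(1-U_n^2)^{1/2},\qquad \widetilde U=\begin{pmatrix}U_n&\frac12T\\ \frac12T&-\frac12U_n\end{pmatrix},\qquad U_{n+1}=(1\oplus V)\,\widetilde U\,(1\oplus V)^* .$$

The matrix $\widetilde U$ is the average of $U_n\oplus0$ and a unitary matrix. Hence $\|U_{n+1}\|<1$.

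The compression of $U_{n+1}$ to $W_n$ is $U_n$, so these matrices define a Hermitian contraction $U$ on $E=\bigcup W_n$. The compression of $1-U_{n+1}^2$ to $W_n$ is $\frac34(1-U_n^2)$. It follows that $\|U\delta_x\|=1$ for every $x$. The nonnegative operator $1-U^2$ thus has zero diagonal, so $U^2=1$ and $K$ is a projection.

It remains to choose $N$ at each step. Let $Z_n=\det(1+\Sigma_{W_n}U_n)$. Then

$$Z_{n+1}=\det\big(1+(\Sigma_{W_n}\oplus S)\,\widetilde U\big),$$

where $S$ is the diagonal matrix of the averages of the signs over the blocks $B_x$. The right side is a polynomial in the entries of $S$ that does not depend on $N$. It is positive when these entries lie in $[-1,1]$, because $\|\widetilde U\|<1$, and it equals $Z_n$ at $S=0$.

As $N\to\infty$, the matrix $S$ tends to zero in $\beta$-probability. By bounded convergence we can choose $N$ so that

$$\int(1+Z_{n+1})\,\Big|\log\frac{Z_{n+1}}{Z_n}\Big|\,d\beta\le\delta\,2^{-n-1}.$$

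By the chain rule, the left side bounds the increase of the divergence between $P$ and $\beta$ from $W_n$ to $W_{n+1}$. Since $Z_0=1$, summation over $n$ gives $J(P,\beta)\le\delta$. ∎
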